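\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{Covering terminals by faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set of terminals in an embedded graph, let $\tau$ be the least number of faces that cover the terminals, and let $\nu$ be the largest number of terminals no two of which lie on a common face. For plane graphs, Bienstock and Dean proved $\tau\le 27\nu$ and conjectured $\tau\le 2\nu$.
We prove that $\tau\le 3\nu-1$ in the plane, and that $\tau\le 3\nu+12g$ on a surface of Euler genus $g$.
For the projective plane we obtain $\tau\le 3\nu$, and there the constant $3$ is optimal.
\end{abstract}

\section{Introduction}

Many network problems on plane graphs become easier when the terminals lie on few faces. For example, a minimum Steiner tree can be found in polynomial time if the number of these faces is bounded~\cite{EMV}, and the flow-cut gap is at most logarithmic in this number~\cite{KLR}. Finding the least number of faces that cover the terminals is NP-hard~\cite{BM}. It is therefore useful to have a simple obstruction whose size determines this number up to a small factor.

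Let $G$ be a graph embedded in a surface and let $T\subseteq V(G)$ be a nonempty set of {\em terminals}. Let $\tau(G,T)$ be the minimum size of a set of faces such that each terminal is incident with one of them. Let $\nu(G,T)$ be the maximum size of a set of terminals no two of which are incident with a common face. Clearly $\nu(G,T)\le\tau(G,T)$. Bienstock and Dean~\cite{BD} showed that in the plane the two numbers have the same order.

\begin{theorem}\label{thm-bd}
Every plane graph $G$ with a set $T$ of terminals satisfies $\tau(G,T)\le 27\nu(G,T)$.
\end{theorem}

They also proposed the value of the best constant.

\begin{conjecture}\label{conj-bd}
Every plane graph $G$ with a set $T$ of terminals satisfies $\tau(G,T)\le 2\nu(G,T)$.
\end{conjecture}

In the dual setting, one is given a family of faces, and compares the number of vertices needed to meet all of them with the number of pairwise disjoint members. The question is thus close to the Erd\H{o}s--P\'osa problem for cycles in planar graphs. Schlomberg, Thiele and Vygen~\cite{STV} showed that a laminar family of cycles has a member $C$ such that five vertices of $C$ meet all the members that intersect $C$. Applied repeatedly, this argument gives the constant $5$ in Theorem~\ref{thm-bd}, and we know of no better bound. Their count was refined by Schlomberg~\cite{S} for fractional packings, and by Puhlmann and Schlomberg~\cite{PS}, who obtained the ratio $4$ for odd cycles. For the family of all cycles, the ratio is at most $3$~\cite{CFS,MYZ}.

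Our main result lowers the constant in Theorem~\ref{thm-bd} to $3$, and determines the best constant for the projective plane.

\begin{theorem}\label{thm-main}
Let $G$ be a graph with a set $T$ of terminals. If $G$ is embedded in the plane, then $\tau(G,T)\le 3\nu(G,T)-1$. If $G$ is embedded in the projective plane, then $\tau(G,T)\le 3\nu(G,T)$, and equality holds for some $G$ and $T$.
\end{theorem}

This falls short of Conjecture~\ref{conj-bd}, which remains open. On the other surfaces, the genus affects only an additive term.

\begin{theorem}\label{thm-genus}
If a graph $G$ with a set $T$ of terminals is embedded in a surface of Euler genus $g$, then $\tau(G,T)\le 3\nu(G,T)+12g$.
\end{theorem}

As in~\cite{STV,PS}, we look for a terminal whose neighborhood is cheap to cover. We find it by distributing the Euler characteristic among the terminals, in the manner of Lebesgue~\cite{L}. The faces that we use to cover its neighborhood need not be incident with the terminal itself.

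\section{Proof of Theorem~\ref{thm-main}}

A {\em system} is a simple bipartite graph $B$ whose two parts consist of {\em terminals} and {\em guards}, such that every terminal has a neighbor. The set of terminals is denoted by $T(B)$. A guard {\em covers} the terminals adjacent to it. Two distinct terminals {\em conflict} if some guard covers both. For a terminal $a$, let $K(a)$ consist of $a$ and all the terminals that conflict with $a$. A {\em cover} is a set of guards that together cover $T(B)$, and a {\em packing} is a set of terminals no two of which conflict. Let $\tau(B)$ be the minimum size of a cover and $\nu(B)$ the maximum size of a packing.

Given $G$ and $T$, place a guard inside each face of $G$ and join it, within that face, to each terminal incident with the face. The resulting system $B$ embeds in the same surface as $G$, and $\tau(B)=\tau(G,T)$ and $\nu(B)=\nu(G,T)$. Hence it is enough to prove the upper bounds for systems.

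We write $g(B)$ for the least Euler genus of a surface in which $B$ embeds. We use three standard facts~\cite{MT}: Euler genus does not increase under taking minors, it is additive over components, and every embedding of a connected graph $B$ in a surface of Euler genus $g(B)$ is cellular.

\begin{lemma}\label{lemma-delete}
Let $a$ be a terminal of a system $B$ such that $K(a)$ can be covered by at most three guards. Then the system $B'=B-K(a)$ satisfies $\tau(B)\le\tau(B')+3$ and $\nu(B)\ge\nu(B')+1$.
\end{lemma}
\begin{proof}
Add these guards to a minimum cover of $B'$, and add $a$ to a maximum packing of $B'$.
\end{proof}

A guard is {\em redundant} if some other guard covers all its neighbors. Deleting a redundant guard changes neither $\tau$ nor the conflicts. A system is {\em reduced} if it is connected, has minimum degree at least two, and has no redundant guard. If a terminal has degree at least two, then any guard of degree one adjacent to it is redundant. Consequently, a connected system with at least one terminal and no redundant guard either is reduced or has a terminal $a$ of degree one. In the second case, one guard covers $K(a)$.

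Consider a reduced system $B$ with a cellular embedding in a surface. From now on, the word {\em face} refers to a face of $B$. As $B$ is simple and bipartite and has minimum degree at least two, every facial walk has even length, at least four. The {\em size} $|x|$ of a guard $x$ is its degree, and the size $|x|$ of a face $x$ is half the length of its facial walk. Thus all sizes are at least two.

Let $a$ be a terminal of degree $k$. Going around $a$, we obtain a cyclic sequence
$$u_1,f_1,u_2,f_2,\ldots,u_k,f_k,$$
where $u_1,\ldots,u_k$ are the neighbors of $a$ and $f_i$ is the face in the angle between $au_i$ and $au_{i+1}$. We call its $2k$ entries the {\em items} at $a$; a face may occur as several items. Suppose that a guard $u$ and a face $f$ are consecutive items. Starting from the corresponding angle, the facial walk of $f$ passes through $a$, then $u$, and then a terminal $b\neq a$. We say that $b$ {\em flanks} both items. Each item is flanked once on each side, and every flanking terminal conflicts with $a$.

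\begin{lemma}\label{lemma-items}
The items at a terminal $a$ of a reduced system have the following properties.
\begin{itemize}
\item[(i)] An item of size two is flanked by the same terminal on both sides.
\item[(ii)] No two consecutive items both have size two.
\item[(iii)] If an item is a guard or has size three, then some guard covers both terminals that flank it.
\item[(iv)] If an item is a guard of size at most three, then it covers only $a$ and the terminals that flank it.
\end{itemize}
\end{lemma}
\begin{proof}
A guard $u$ is flanked by the predecessor and the successor of $a$ in the cyclic order of the neighbors of $u$. This gives (iv), as well as (i) and (iii) for guards. A face of size two has facial walk $aubu'$, and it is flanked by $b$ on both sides. A face of size three has facial walk $aubwb'u'$, and $w$ covers its flanking terminals $b$ and $b'$. This proves (i) and (iii).

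Suppose that a guard $u$ of size two is consecutive to a face with facial walk $aubu'$. Since $a$ has degree at least two, $u'\neq u$. The neighbors of $u$ are $a$ and $b$, and $u'$ covers both of them. So $u$ is redundant, and this contradiction proves (ii).
\end{proof}

A {\em sector} at $a$ is an item of size at least three. Let $x_1,\ldots,x_p$ be the sectors in cyclic order, with indices modulo $p$. By Lemma~\ref{lemma-items}(ii), we have $p\ge k\ge 2$. By (i) and (ii), there are terminals $b_1,\ldots,b_p$, not necessarily distinct, such that $x_i$ is flanked by $b_i$ and $b_{i+1}$, and every flanking terminal is among them. A sector is {\em big} if it is a guard of size at least four. Let $q$ be the number of big sectors. By (iv),
\begin{equation}\label{eq-K}
K(a)=\{a,b_1,\ldots,b_p\}\cup\{t : \mbox{$t$ is covered by a big sector at $a$}\}.
\end{equation}

We fix the following guards. For each $i$, let $s_i$ be a guard that covers $a$ and $b_i$. If $x_i$ is a guard, then let $c_i=x_i$. If $x_i$ is a face of size three, then let $c_i$ be a guard that covers $b_i$ and $b_{i+1}$. We call an index $i$ {\em exposed} if neither $x_{i-1}$ nor $x_i$ is big. By (\ref{eq-K}), the big sectors and the guards $s_i$ with $i$ exposed cover $K(a)$. We call this set of guards the {\em basic cover} of $K(a)$. There are at most $p-q$ exposed indices, and at most $p-q-1$ if $0<q<p$. Hence the basic cover has size at most $p$, and at most $p-1$ if $0<q<p$.

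Define the {\em weight} of $a$ by
$$\omega(a)=\sum_{x}\left(2-\frac{4}{|x|}\right),$$
where $x$ runs over the items at $a$. Items of size two, three, four and five contribute $0$, $2/3$, $1$ and $6/5$, respectively, and larger items contribute more.

\begin{lemma}\label{lemma-euler}
If a reduced system $B$ is cellularly embedded in a surface of Euler genus $g$, then
$$\sum_{a\in T(B)}(\omega(a)-4)=4(g-2).$$
\end{lemma}
\begin{proof}
Suppose that $B$ has $t$ terminals, $r$ guards, $m$ edges and $f$ faces. A guard or a face $x$ occurs as an item exactly $|x|$ times in total, so it contributes $2|x|-4$ to the sum of the weights. The sizes of the guards add up to $m$, and so do the sizes of the faces. The sum of the weights is therefore $4(m-r-f)$. Euler's formula $t+r-m+f=2-g$ shows that this equals $4t+4(g-2)$.
\end{proof}

\begin{lemma}\label{lemma-light}
If $\omega(a)<4$, then $K(a)$ can be covered by at most three guards.
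\end{lemma}
\begin{proof}
Each sector contributes at least $2/3$ to $\omega(a)$, and so $p\le 5$. If $p\le 3$, then we take the basic cover.

Suppose that $p=4$. Some sector has size three, say $x_1$, and thus $q\le 3$. If $q\ge 1$, then the basic cover has size at most three. If $q=0$, then $c_1$, $s_3$ and $s_4$ cover $K(a)$ by (\ref{eq-K}).

Suppose that $p=5$. If two sectors had size at least four, then we would have $\omega(a)\ge 2+3\cdot\frac23=4$. So we may assume that $x_2,\ldots,x_5$ have size three. If $x_1$ is big, then $x_1$, $c_3$ and $s_5$ cover $K(a)$. Otherwise $q=0$, and $s_1$, $c_2$ and $c_4$ cover $K(a)$.
\end{proof}

\begin{lemma}\label{lemma-three}
Every system $B$ with $g(B)\le 1$ and $T(B)\neq\emptyset$ has a terminal $a$ such that $K(a)$ can be covered by at most three guards.
\end{lemma}
\begin{proof}
Delete redundant guards one at a time until none is left, and let $B_0$ be a component of the resulting system that contains a terminal. For $a\in T(B_0)$, the set $K(a)$ is the same in $B_0$ as in $B$. If $B_0$ has a terminal of degree one, then we are done. Otherwise $B_0$ is reduced, and it has a cellular embedding in a surface of Euler genus at most one. Lemma~\ref{lemma-euler} gives a terminal of weight less than four, and Lemma~\ref{lemma-light} applies to it.
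\end{proof}

To gain the term $-1$ in the plane, we use the classification of cliques in map graphs by Chen, Grigni and Papadimitriou~\cite{CGP}. In our terms, it implies the following. If $B$ is a planar system in which every two terminals conflict, then
\begin{itemize}
\item one guard covers all the terminals with at most one exception, or
\item $T(B)$ splits into three parts such that the union of any two of them is covered by one guard, or
\item $|T(B)|=4$.
\end{itemize}
In each of these cases $\tau(B)\le 2$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemmas~\ref{lemma-delete} and~\ref{lemma-three} and induction on $|T(B)|$ show that $\tau(B)\le 3\nu(B)$ whenever $g(B)\le 1$.

Next, we prove by induction that $\tau(B)\le 3\nu(B)-1$ for every planar system $B$ with $T(B)\neq\emptyset$. The case $\nu(B)=1$ was discussed above, so assume that $\nu(B)\ge 2$. Let $a$ be given by Lemma~\ref{lemma-three} and let $B'=B-K(a)$. If $B'$ has no terminals, then $\tau(B)\le 3\le 3\nu(B)-1$. Otherwise,
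$$\tau(B)\le\tau(B')+3\le 3\nu(B')+2\le 3\nu(B)-1.$$

For the example, start with the triangulation of the projective plane by $K_6$, and let $T$ be its vertex set. Replace each edge by two paths of length two that bound a quadrilateral. Each triangle then becomes a hexagon with three new vertices. Join these three vertices pairwise inside the hexagon, and call the resulting graph $G$. Each quadrilateral is incident with exactly two terminals, and every other face of $G$ with at most one. Every two terminals lie on a common quadrilateral. Hence $\nu(G,T)=1$ and $\tau(G,T)=3$.
\end{proof}

\section{Proof of Theorem~\ref{thm-genus}}

When $g\ge 2$, there may be no terminal of weight less than four. We therefore need a second reduction. It is a version of the vertex folding used for the vertex cover problem~\cite{CKJ}. A terminal $a$ is {\em foldable} if there are distinct terminals $b,b'\in K(a)\setminus\{a\}$ that do not conflict, such that $K(a)\setminus\{a,b,b'\}$ can be covered by at most two guards.

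\begin{lemma}\label{lemma-fold}
If a system $B$ has a foldable terminal, then there is a system $B'$ with fewer vertices such that $g(B')\le g(B)$, $\tau(B)\le\tau(B')+3$ and $\nu(B)\ge\nu(B')+1$.
\end{lemma}
\begin{proof}
Let $a$, $b$ and $b'$ be as in the definition, and let $Q$ be a set of at most two guards that covers $K(a)\setminus\{a,b,b'\}$. Let $u$ be a guard covering $a$ and $b$, and let $u'$ be a guard covering $a$ and $b'$. Obtain $B'$ from $B$ by deleting $K(a)\setminus\{b,b'\}$ and identifying $b$ and $b'$ to a new terminal $b^*$.

All the neighbors of $u$ and $u'$ in $B$ lie in $K(a)$. Since $b$ and $b'$ do not conflict, $u\neq u'$. Hence $B'$ can also be obtained as follows. Delete $K(a)\setminus\{a,b,b'\}$ and all the edges at $a$ other than $au$ and $au'$, contract the path $buau'b'$ to a vertex $b^*$, and attach two vertices of degree one to $b^*$. This shows that $g(B')\le g(B)$.

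A minimum cover of $B'$ contains a guard that covers $b$ or $b'$ in $B$, say $b$. Adding $Q$ and $u'$ to it gives a cover of $B$. Finally, let $P$ be a maximum packing of $B'$. If $b^*\in P$, then $(P\setminus\{b^*\})\cup\{b,b'\}$ is a packing of $B$. Otherwise $P$ is disjoint from $K(a)$, and $P\cup\{a\}$ is a packing of $B$.
\end{proof}

\begin{lemma}\label{lemma-flat}
Let $a$ be a terminal of a cellularly embedded reduced system $B$. If $\omega(a)<13/3$, then at least one of the following holds:
\begin{itemize}
\item[(a)] $K(a)$ can be covered by at most three guards;
\item[(b)] $a$ is foldable;
\item[(c)] $B$ has a $6$-cycle $aubwb'u'$ that does not separate the surface, where $u$ and $u'$ are guards of degree two.
\end{itemize}
\end{lemma}
\begin{proof}
Call a set of at most two guards {\em good} if it covers $a$ and leaves at most two terminals of $K(a)$ uncovered. If a good set exists, then (a) or (b) holds. Indeed, either one more guard covers the remaining terminals, or there are two of them and they do not conflict.

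We use the notation of the previous section. Since $7\cdot\frac23>\frac{13}{3}$, we have $p\le 6$. If $p\le 3$, then the basic cover gives (a).

Suppose that $p=4$. If $q=0$, then $\{s_1,s_2\}$ is good. If $1\le q\le 3$, then the basic cover gives (a). Let $q=4$. As $2+2\cdot\frac65>\frac{13}{3}$, at most one sector has size greater than four, and we may assume that $x_2$ and $x_4$ have size four. The guards $x_1$ and $x_3$ cover $a,b_1,\ldots,b_4$, and thus they cover at least three of the four neighbors of each of $x_2$ and $x_4$. Hence $\{x_1,x_3\}$ is good.

Suppose that $p=5$. As $3+2\cdot\frac23=\frac{13}{3}$, at most two sectors have size greater than three. In particular, $q\le 2$. If $q=2$, then at most two indices are exposed, and the two big sectors form a good set. If $q=1$, then let $x_1$ be the big sector, and if $q=0$, then let $x_1$ be a sector of size three. In both cases $\{c_1,s_3\}$ is good.

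Finally, suppose that $p=6$. As $1+5\cdot\frac23=\frac{13}{3}$, all the sectors have size three, and $K(a)=\{a,b_1,\ldots,b_6\}$. If some sector is a guard, say $x_1$, then $c_1$, $c_3$ and $c_5$ cover $K(a)$. So assume that all the sectors are faces. Then every guard at $a$ has degree two. By Lemma~\ref{lemma-items}(ii), $a$ has exactly six neighbors $u_1,\ldots,u_6$, which we label in cyclic order so that $u_i$ covers $a$ and $b_i$. The terminals $b_1,\ldots,b_6$ are distinct, because no guard is redundant.

The guards $c_2$ and $c_5$ cover $K(a)\setminus\{a,b_1,b_4\}$. Thus (b) holds unless some guard $w$ covers $b_1$ and $b_4$. By symmetry, we may also assume that some guard $w'$ covers $b_2$ and $b_5$. If $w=w'$, then $w$, $u_3$ and $u_6$ cover $K(a)$. Otherwise the cycles $C=au_1b_1wb_4u_4$ and $C'=au_2b_2w'b_5u_5$ meet only in $a$, where they cross. Hence $C$ does not separate the surface, and (c) holds.
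\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-genus}]
We show that every system $B$ satisfies $\tau(B)\le 3\nu(B)+12g(B)$, by induction on the number of vertices. All three parameters are additive over components, and redundant guards can be deleted. So we may assume that $B$ is connected, has a terminal, and has no redundant guard. By Lemmas~\ref{lemma-delete} and~\ref{lemma-fold}, we may also assume that no set $K(a)$ can be covered by at most three guards and that no terminal is foldable. In particular, $B$ is reduced. Embed it cellularly in a surface of Euler genus $g=g(B)$.

Suppose first that some terminal $a$ has weight less than $13/3$. Then Lemma~\ref{lemma-flat} gives a cycle $C=aubwb'u'$ as in (c). Obtain $B'$ from $B$ by deleting the guards $u$, $u'$ and $w$ and all the terminals that they cover. The guards $u$ and $w$ suffice to cover these terminals. The other terminals keep all their neighbors, so $B'$ is a system with $\tau(B)\le\tau(B')+2$ and $\nu(B')\le\nu(B)$. Cutting the surface along $C$ and capping the holes with discs yields a connected surface of Euler genus $g-1$ or $g-2$. As $B'$ is disjoint from $C$, it embeds in this surface. Therefore
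$$\tau(B)\le 3\nu(B')+12(g-1)+2\le 3\nu(B)+12g.$$

In the remaining case, every terminal has weight at least $13/3$. Lemma~\ref{lemma-euler} gives $|T(B)|/3\le 4(g-2)$, and so $\tau(B)\le|T(B)|\le 12g$.
\end{proof}

The proof of Theorem~\ref{thm-main} finds, in polynomial time, a cover and a packing whose sizes differ by a factor of at most three. If $K_6$ is replaced by a plane $K_4$ in the example, then $\nu=1$ and $\tau=2$. So the best constant for the plane lies between $2$ and $3$. Since $3$ is optimal in the projective plane, a smaller constant for the plane cannot follow from the positivity of the Euler characteristic alone.

\end{document}
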